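\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\fh}{f^{\mathrm{high}}}
\newcommand{\fl}{f^{\mathrm{low}}}

\title{A Short Proof of the Local Representation Formula\\ for Continuous Shearlets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grohs showed that a smooth function with directional vanishing moments generates a continuous tight shearlet frame of $L^2(\R^2)$ whose low-frequency part is smooth and local. We give a short, self-contained proof, with the same hypotheses and the same decay exponent. Smoothness reduces to one integral over the exterior of a disc, and locality is read off from the supports of the shearlets, without complex analysis. Two constants in the printed statement need correction, and we prove that both corrections are necessary.
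\end{abstract}

\tableofcontents

\section{Introduction}

The main theorem of Grohs' paper \cite[Theorem 2.4]{GrohsTight}\footnote{Theorem numbers and comments on the printed text refer to the arXiv version of January 2010.} splits a function $f\in L^2(\R^2)$ into a superposition $\fh$ of fine-scale shearlets and a remainder $\fl$. It makes three assertions:
\begin{enumerate}
\item[]{\bf tightness.} The splitting comes from a continuous tight frame in the sense of \cite{Ali}.
\item[]{\bf smoothness.} The map $f\mapsto\fl$ is smoothing, to an order determined by the moments and the Fourier decay of the generator.
\item[]{\bf locality.} For a compactly supported generator, $\fl$ is determined near a point by the values of $f$ within a fixed distance.
\end{enumerate}
We prove all three with Plancherel's theorem and one short lemma.

\medskip\noindent
{\bf Notation.} We write $\hat f(\xi)=\int f(x)e^{2\pi i\xi\cdot x}dx$, and $f^\vee$ for the inverse transform. Further, $T_tf=f(\cdot-t)$, and $\B_r$ is the closed ball of radius $r$ about the origin. An inequality $X\lesssim Y$ holds, up to a constant independent of the variables and of $f$, almost everywhere in the indicated range.

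The windows below need not belong to $L^2$. For $f\in L^2$ and $\hat h\in L^2\cup L^\infty$ we therefore put $\langle f,T_th\rangle:=(\hat f\,\overline{\hat h})^\vee(t)$, which is the usual inner product when $h\in L^2$. Plancherel's theorem gives
\begin{equation}\label{eq:planch}
\int_{\R^2}|\langle f,T_th\rangle|^2\,dt=\int_{\R^2}|\hat f|^2|\hat h|^2\,d\xi ,
\end{equation}
where both sides may be infinite. Vector-valued integrals are weak, that is, defined by pairing with every $g\in L^2$.

\subsection{Shearlets}

Shearlets go back to \cite{Labate}. We use a horizontal and a vertical family.

\begin{definition}
For $\psi\in L^2(\R^2)$, $a>0$, $s\in\R$ and $t\in\R^2$ let
$$
G_{as}=\begin{pmatrix}1&s\\0&1\end{pmatrix}\begin{pmatrix}a&0\\0&\sqrt a\end{pmatrix},
\qquad
\psi^0_{ast}(x)=a^{-3/4}\psi\big(G_{as}^{-1}(x-t)\big),
$$
and $\psi^1_{ast}(x)=\psi^0_{as0}(x_2-t_2,x_1-t_1)$. The parameter set $\Lambda=(0,1]\times[-2,2]\times\R^2$ carries the measure $d\mu=a^{-3}da\,ds\,dt$.
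\end{definition}

Kutyniok and Labate \cite{KL} obtained a tight frame over $\Lambda$ for special bandlimited generators, after projecting $f$ onto two frequency cones. Grohs admitted general generators in \cite{GrohsWF} and replaced the projections by local operators in \cite{GrohsTight}. The later papers \cite{BDD,KP} rely on his proofs for the planar formulas, and \cite{KP} also treats three dimensions under stronger assumptions.

The work in \cite{GrohsTight} lies in two lemmas, and we replace both.

The first, \cite[Lemma 2.2]{GrohsTight}, is taken from \cite[Lemma 4.7]{GrohsWF} and bounds the contribution of the omitted scales and shears. These are cut into three regions, each with its own estimate.\footnote{On the region $a>1$, $|s|>2$, the argument in \cite{GrohsTight} applies to $\hat\psi$ a bound that is assumed only for $\hat\theta$; see \eqref{eq:decay} below. Restoring the factor $|a\xi_1|^{2M}$ produces the divergent integral $\int_1^\infty a^{2M-L_2-3/2}da$. Lemma \ref{lem:disc} also closes this gap.} We observe that the standard substitution behind the admissibility condition sends all omitted parameters outside one large disc. A single integration in polar coordinates then gives the bound.

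The second, \cite[Lemma 2.3]{GrohsTight}, obtains locality by continuing a multiplier to $\mathbb{C}^2$ and applying the Paley--Wiener theorem in both directions. We use only that a shearlet cannot meet two sets whose distance exceeds the diameter of its support.

Apart from evident misprints, such as the missing normalization $a^{-3/4}$, our statement differs from the printed one in three places. In each of them the printed version fails as it stands.
\begin{itemize}
\item The frame constant in \cite{GrohsTight} is defined as $\int_{\R^2}|\hat\psi|^2\omega_1^{-2}d\omega$ but used as the integral over a half-plane. We prove tightness and locality for both choices. Smoothness requires the half-plane value, and the two half-planes must give the same value, as they do for real $\psi$. See Theorem \ref{thm:sharp}(a), and Remark \ref{rem:neg} for general complex $\psi$.
\item The bound for $\widehat{\fl}$ contains the factor $|\hat f|$. This factor is present in the proof in \cite{GrohsTight}, and it is needed because an $L^2$ function can be arbitrarily large on small sets. For bounded $\hat f$ the printed bound follows.
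\item The coefficient $2\sqrt{3+\sqrt5}\approx4.58$ in the radius of locality becomes $2\sqrt{3+\sqrt8}=2(1+\sqrt2)\approx4.83$. The printed value comes from a miscalculated matrix norm. By Theorem \ref{thm:sharp}(b), ours is the smallest possible.
\end{itemize}

\section{The construction}

The frame is the one built in \cite{GrohsTight}. Each shearlet family acts as a Fourier multiplier $\Delta_i$, a window fills the gap between $\Delta_i$ and a constant, and a partition of unity joins the two families. The point is to show that the gap is small at high frequencies in the relevant cone.

\subsection{Ingredients}

Let $M\ge1$ be an integer and let $0\neq\psi=\partial_1^M\theta$ with $\psi,\theta\in L^2(\R^2)$. We assume
\begin{equation}\label{eq:decay}
|\hat\psi(\omega)|\lesssim|\omega_1|^{-L_1},\qquad
|\hat\theta(\omega)|\lesssim|\omega_2|^{-L_2}\qquad(\omega\in\R^2),
\end{equation}
where
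\begin{equation}\label{eq:exp}
L_1>0,\qquad M<L_2<2M-\tfrac12 ,
\end{equation}
and we put $N=2\min(L_1,L_2-M)$. Conditions \eqref{eq:decay} and \eqref{eq:exp} enter only the smoothness assertion, which would be trivial for $L_1\le0$. The constants
$$
C_\pm=\int_{\pm\omega_1>0}\frac{|\hat\psi(\omega)|^2}{\omega_1^2}\,d\omega
$$
are finite, since the integrand is $\lesssim|\hat\psi|^2+|\hat\theta|^2$. They coincide if $\psi$ is real. Define
$$
\Delta_i(\xi)=\int_{-2}^2\int_0^1|\widehat{\psi^i_{as0}}(\xi)|^2a^{-3}\,da\,ds\qquad(i=0,1).
$$
Thus $\Delta_1(\xi_1,\xi_2)=\Delta_0(\xi_2,\xi_1)$ and
$$
\Delta_0(\xi)=\int_{-2}^2\int_0^1\big|\hat\psi\big(a\xi_1,\sqrt a(\xi_2+s\xi_1)\big)\big|^2a^{-3/2}\,da\,ds .
$$

\begin{lemma}\label{lem:disc}
Let $\pm\xi_1>0$. Then $\Delta_0(\xi)\le C_\pm$, and
$$
C_\pm-\Delta_0(\xi)\lesssim(1+|\xi|)^{-N}\qquad\text{for }|\xi_2|\le\tfrac32|\xi_1| .
$$
\end{lemma}

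\begin{proof}
Replacing $\psi$ by $\psi(-\,\cdot)$ if necessary, we take $\xi_1>0$. The substitution $\omega=(a\xi_1,\sqrt a(\xi_2+s\xi_1))$ maps $(0,\infty)\times\R$ bijectively onto the half-plane $\omega_1>0$, with $\omega_1^{-2}d\omega=a^{-3/2}da\,ds$. Hence
\begin{equation}\label{eq:gap}
C_+-\Delta_0(\xi)=\int_E\frac{|\hat\psi(\omega)|^2}{\omega_1^2}\,d\omega\ \ge0,
\end{equation}
where $E$ is the image of $\{a>1\text{ or }|s|>2\}$.

Now let $|\xi_2|\le\frac32\xi_1$ and put $\lambda=\xi_1/4$, so that $|\xi|\le8\lambda$. Since \eqref{eq:gap} is at most $C_+$, we may assume $\lambda\ge1$. On $E$ we have
\begin{equation}\label{eq:disc}
\frac{|\omega|^2}{\omega_1}=\xi_1\Big(a+\big(s+\xi_2/\xi_1\big)^2\Big)\ge\lambda .
\end{equation}
In polar coordinates $\omega=r(\cos\alpha,\sin\alpha)$, this says that $E$ avoids the disc $r<\lambda\cos\alpha$.

Use the first bound in \eqref{eq:decay} for $|\alpha|\le\pi/4$. For the other angles use the second, together with $|\hat\psi|=|2\pi\omega_1|^M|\hat\theta|$. This gives
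$$
|\hat\psi(\omega)|^2\lesssim(\cos\alpha)^{2M}r^{-n(\alpha)},\qquad
n(\alpha)=\begin{cases}2L_1,&|\alpha|\le\pi/4,\\ 2(L_2-M),&|\alpha|>\pi/4.\end{cases}
$$
As $n(\alpha)\ge N>0$ and $\lambda\ge 1$, the integral \eqref{eq:gap} is bounded by a constant times
$$
\int_{-\pi/2}^{\pi/2}(\cos\alpha)^{2M-2}\int_{\lambda\cos\alpha}^\infty r^{-n(\alpha)-1}\,dr\,d\alpha
\le\frac{\lambda^{-N}}N\int_{-\pi/2}^{\pi/2}(\cos\alpha)^{2M-2-n(\alpha)}\,d\alpha .
$$
The last integral is finite: near $\pm\pi/2$ the exponent is $4M-2-2L_2$, which exceeds $-1$ by \eqref{eq:exp}.
\end{proof}

Fix a constant $C\ge\max(C_+,C_-)$ and a function $\Phi\in C_c^\infty(\R^2)$ with $\Phi(0)=1$ and $\hat\Phi\ge0$. With the cones $\cone_0=\{|\xi_2|\le|\xi_1|\}$ and $\cone_1=\R^2\setminus\cone_0$, define
$$
\hat p_i=\hat\Phi*\chi_{\cone_i},\qquad
\hat q_i=\hat p_i^{1/2},\qquad
|\hat\varphi_i|^2=C-\Delta_i,\qquad
\hat\varphi=\Big(\sum_{i=0}^1\hat p_i\,(C-\Delta_i)\Big)^{1/2}.
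$$
The phase of $\hat\varphi_i$ is arbitrary. These definitions make sense because $\hat p_i\ge0$ and, by the lemma, $0\le\Delta_i\le C$. Since $\hat p_0+\hat p_1=\int\hat\Phi=1$, we have
\begin{equation}\label{eq:sum}
\hat p_0\Delta_0+\hat p_1\Delta_1+\hat\varphi^2=C .
\end{equation}

\subsection{Main Result}

The following is \cite[Theorem 2.4]{GrohsTight}, with the corrections listed in the introduction.

\begin{theorem}\label{thm:main}
Let $f\in L^2(\R^2)$.
\begin{enumerate}
\item[\rm(i)] We have
\begin{equation}\label{eq:tight}
C\|f\|_2^2=\sum_{i=0}^1\int_\Lambda|\langle f,q_i*\psi^i_{ast}\rangle|^2\,d\mu+\int_{\R^2}|\langle f,T_t\varphi\rangle|^2\,dt ,
\end{equation}
and $f=\fh+\fl$, where
\begin{align*}
\fh&=\frac1C\sum_{i=0}^1\int_\Lambda\langle f,\psi^i_{ast}\rangle\;p_i*\psi^i_{ast}\,d\mu,\\
\fl&=\frac1C\sum_{i=0}^1\int_{\R^2}\langle f,T_t\varphi_i\rangle\;p_i*T_t\varphi_i\,dt .
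\end{align*}
\item[\rm(ii)] If $C=C_+=C_-$, then
$$
\hat\varphi(\xi)^2\lesssim(1+|\xi|)^{-N}\qquad\text{and}\qquad
|\widehat{\fl}(\xi)|\lesssim(1+|\xi|)^{-N}|\hat f(\xi)| .
$$
\item[\rm(iii)] Let $\psi$ be supported in $\B_A$ and $\Phi$ in $\B_B$, and put $\rho=2(1+\sqrt2)A+B$. On any open set $U$, the function $\fl$ depends only on the restriction of $f$ to $U+\B_\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{eq:planch} and Tonelli's theorem,
\begin{equation}\label{eq:energy}
\int_\Lambda|\langle f,\psi^i_{ast}\rangle|^2d\mu=\int\Delta_i|\hat f|^2,\qquad
\int_{\R^2}|\langle f,T_t\varphi_i\rangle|^2dt=\int(C-\Delta_i)|\hat f|^2 ,
\end{equation}
and both quantities are at most $C\|f\|_2^2$. Convolution with $p_i$ or $q_i$ is self-adjoint, because the multipliers are real and bounded. Apply the first identity in \eqref{eq:energy} to $q_i*f$, sum over $i$, and add \eqref{eq:planch} for $h=\varphi$. By \eqref{eq:sum} the result is \eqref{eq:tight}.

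Next, polarize \eqref{eq:energy} and insert the pair $f$, $p_i*g$ with $g\in L^2$. This shows that the weak integrals $\fh$ and $\fl$ exist, and that
\begin{equation}\label{eq:mult}
C\,\widehat{\fh}=(\hat p_0\Delta_0+\hat p_1\Delta_1)\hat f,\qquad
C\,\widehat{\fl}=\hat\varphi^2\hat f .
\end{equation}
So $f=\fh+\fl$, again by \eqref{eq:sum}.

(ii) By \eqref{eq:mult} it suffices to bound the two terms of $\hat\varphi^2$. We treat $\hat p_0(C-\Delta_0)$; for the other term, interchange the coordinates. Both factors are bounded. If $|\xi_2|\le\frac32|\xi_1|$, the second is $\lesssim(1+|\xi|)^{-N}$ by Lemma \ref{lem:disc}. Otherwise the distance from $\xi$ to $\cone_0$ is $(|\xi_2|-|\xi_1|)/\sqrt2\ge|\xi|/6$. Since $\hat\Phi$ is a Schwartz function, we then have
$$
\hat p_0(\xi)\le\int_{|\eta|\ge|\xi|/6}\hat\Phi(\eta)\,d\eta\lesssim(1+|\xi|)^{-N}.
$$

(iii) The distribution $p_i=\Phi\cdot\chi_{\cone_i}^\vee$ is supported in $\B_B$. On $\Lambda$, the norm of $G_{as}$ is at most that of its shear factor, namely $\frac12(|s|+\sqrt{s^2+4})\le1+\sqrt2$. Hence the support of $\psi^i_{ast}$ has diameter at most $2(1+\sqrt2)A$.

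By linearity, we must show that $\fl=0$ on $U$ whenever $f=0$ on $U+\B_\rho$. Let $g\in C_c^\infty(U)$. If $\langle\psi^i_{ast},p_i*g\rangle\ne0$, then the support of $\psi^i_{ast}$ meets $U+\B_B$. It therefore lies in $U+\B_\rho$, and $\langle f,\psi^i_{ast}\rangle=0$. Thus the integrands defining $\langle\fh,g\rangle$ vanish identically, and $\langle\fl,g\rangle=\langle f,g\rangle-\langle\fh,g\rangle=0$.
\end{proof}

This completes the proof of the main theorem. The rest of the section explains why it has to be stated in this form.

\begin{remark}\label{rem:neg}
One can keep the printed constant $C=C_++C_-$ and allow any complex $\psi$ by adding the shearlets generated by $\psi(-\,\cdot)$. This amounts to including negative scales, as in \cite{BDD}. It replaces $\Delta_i(\xi)$ by $\Delta_i(\xi)+\Delta_i(-\xi)$. With Lemma \ref{lem:disc} applied at $\xi$ and $-\xi$, the proof above gives all three assertions for the enlarged system, with no condition on $C_\pm$.
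\end{remark}

\begin{remark}
In \cite{GrohsTight} the sign $\lesssim$ is introduced for large arguments, but the proof uses \eqref{eq:decay} at all frequencies, as we do. The two readings agree when $\hat\theta$ is locally bounded. This covers every compactly supported $\psi$, because $\hat\psi$ is then smooth and $\hat\psi/\omega_1^M\in L^2$ forces the quotient to be smooth.

In general, suppose that \eqref{eq:decay} holds only outside $\B_R$. By \eqref{eq:disc}, $\omega_1\le R^2/\lambda$ on $E\cap\B_R$, so this set contributes $\lesssim\lambda^{2-2M}\|\theta\|_2^2$ to \eqref{eq:gap}. Hence (ii) holds with the exponent $\min(N,2M-2)$.

Under that reading the restriction to $2M-2$ is unavoidable. Take $\hat\theta=|\omega_1|^{-\beta}\chi_{[-1,1]^2}$ with $0<\beta<\frac12$, for which all $L_1,L_2$ are allowed. If $\xi_1\ge1$ and $|\xi_2|\le\xi_1/2$, then $E$ contains $\{0<9\xi_1\omega_1<\omega_2^2\}$. So \eqref{eq:gap} is at least a positive multiple of $\xi_1^{-(2M-1-2\beta)}$, while $\hat p_0\to1$ at infinity in this cone. The exponent $2M-1-2\beta$ tends to $2M-2$ as $\beta\to\frac12$.
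\end{remark}

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[\rm(a)] If $\hat\varphi(\xi)\to0$ as $|\xi|\to\infty$, then $C=C_+=C_-$.
\item[\rm(b)] Let $A>0$ and $0<c<2(1+\sqrt2)$. There are $\psi$, $\Phi$ and $B$ as in Theorem \ref{thm:main}{\rm(iii)}, with $\psi$ real, for which its conclusion fails with $\rho=cA+B$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $\pm\xi_1>0$, Lemma \ref{lem:disc} gives $\hat\varphi^2\ge\hat p_0\,(C-C_\pm)\ge0$. By the tail estimate in the proof of (ii), $\hat p_0=1-\hat p_1\to1$ at infinity in the cone $|\xi_1|>\frac32|\xi_2|$. Hence $C=C_\pm$.

(b) Let $\theta\in C_c^\infty$ be positive for $|x|<A$ and zero elsewhere. Then $\psi=\partial_1^2\theta$ satisfies our assumptions with $M=2$, $L_1=1$, $L_2=3$. Take a radial $\Phi$ supported in $\B_1$, for instance $b*b/\|b\|_2^2$ with a suitable real radial test function $b$. Replacing $\Phi$ by $\Phi(\cdot/B)$ replaces $\hat p_i(\xi)$ by $\hat p_i(B\xi)$, which tends to $\hat p_i(0)=\frac12$ as $B\to0$. For small $B$ these bump functions also meet the condition $\hat\Phi\le1$ imposed in \cite{GrohsTight}.

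Suppose that the radius $cA+B$ works for all small $B$. Letting $f$ run through an approximate identity in \eqref{eq:mult}, we see that $\big(\sum_i\hat p_i(B\,\cdot)\Delta_i\big)^\vee$ is supported in $\B_{cA+B}$. By dominated convergence, $\Delta_0^\vee+\Delta_1^\vee$ is then supported in $\B_{cA}$.

The function $H=\theta*\theta(-\,\cdot)$ is positive for $|x|<2A$ and zero elsewhere. From $|\hat\psi|^2=(2\pi\omega_1)^4\hat H$ we get
$$
\Delta_0^\vee=\partial_1^4k,\qquad k(x)=\int_{-2}^2\int_0^1H(G_{as}^{-1}x)\,a\,da\,ds .
$$
The function $k$ is continuous, has compact support and vanishes for $|x_2|>2A$. By symmetry, $\Delta_1^\vee$ vanishes for $|x_1|>2A$.

Put $\kappa=1+\sqrt2$, $z=\tau(1,\kappa)$ and $y=G_{1,2}\,z=\kappa\tau(\kappa,1)$ with $\tau>0$. Then $|y|=\kappa|z|$ and $y_1>2|z|$. Choose $|z|<2A$ so close to $2A$ that $|y|>cA$ and $y_1>2A$. Since $H(z)>0$, we have $k(y)>0$.

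On the quadrant $\{x_1>y_1,\ x_2>y_2\}$, however, both $\Delta_0^\vee+\Delta_1^\vee$ and $\Delta_1^\vee$ vanish, so $\partial_1^4k=0$. There $k$ is a polynomial in $x_1$ that vanishes for large $x_1$, and so it is zero. Continuity gives $k(y)=0$, a contradiction.
\end{proof}

\section{Concluding Remarks}

The proof of Lemma \ref{lem:disc} shows the role of each inequality in \eqref{eq:exp}. The conditions $L_1>0$ and $L_2>M$ make the radial integral converge, and $L_2<2M-\frac12$ makes the angular integral converge.

The particular parameter ranges do not matter. For scales $a\le\Gamma$, shears $|s|\le\Xi$ and a cone of slope $v<\Xi$, as in \cite{GrohsWF}, inequality \eqref{eq:disc} holds with $\lambda=\xi_1\min\big(\Gamma,(\Xi-v)^2\big)$, and the lemma follows in the same way. We have not addressed the question in \cite[Remark 2.5]{GrohsTight} of whether $q_i$ and $\varphi_i$ can themselves be chosen with compact support.

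\section{Acknowledgments}

The construction and the theorem are due to Grohs. The multiplier computation in (i) and the tail estimate for $\hat p_0$ in (ii) follow his arguments in \cite{GrohsTight}. The substitution leading to \eqref{eq:gap} is the usual way to compute the admissibility constant \cite{Dahlke,GrohsWF}. Combining moments and decay into one majorant on the frequency side is familiar from F\"uhr's work \cite{Fuehr}. The idea of localizing a low-pass term by writing it as the identity minus the fine scales is classical for Calder\'on's formula (compare \cite{FJW}), and it is also the first step of \cite[Lemma 2.3]{GrohsTight}. What this note adds is the disc inequality \eqref{eq:disc} with the resulting proof of Lemma \ref{lem:disc}, the direct proof of (iii), and the sharpness statements.

\end{document}
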